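\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,times,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{observation}[definition]{Observation}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\state}{\mathcal{S}}
\newcommand{\load}{\mathcal{L}}
\newcommand{\cload}{\mathcal{C}}
\newcommand{\rload}{\mathcal{R}}
\newcommand{\wload}{\mathcal{W}}
\newcommand{\inedg}{\mathrm{in}}
\newcommand{\outedg}{\mathrm{out}}
\newcommand{\etal}{{\it et~al.}}

\title{Lock-in of Parallel Rotor-router Walks: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{rotor-router} model, $k$ tokens move synchronously through a graph,
and every node forwards its tokens to its neighbors in round-robin order.
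Chalopin \etal\ (2014) proved that on a graph with $m$ edges and diameter $D$
this process becomes periodic within $\bigo(m^4D^2+mD\log k)$ steps. They also
proved that the periodic states are exactly those with a \emph{subcycle
decomposition}, in which the tokens circulate along arc-disjoint closed trails.

We give a short, self-contained proof of both results. The earlier argument
recovers the trails from the evolution of the system, using a family of $3m$
potentials and the Fine--Wilf theorem. We obtain the trails in advance, by an
extremal choice, after which one sum of squares measures all progress. The same
argument improves the bound to $\bigo(m^3D^2+mD\log k)$.
\end{abstract}

\section{Introduction}

Diffusion spreads a quantity over a network by having every node split what it
holds equally among its neighbors. If the quantity comes in indivisible tokens,
an equal split is usually impossible, and the simplest deterministic substitute
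is to let the neighbors take turns. This rule is the \emph{rotor-router}. It has
been studied as a model of self-organization~\cite{PDDK}, as a way of balancing
load, and as a strategy for patrolling a graph.

The system has finitely many states, so it eventually enters a limit cycle. Two
questions follow: what do the tokens do in this cycle, and how long does it take
to get there? Counting states gives only an exponential bound on the time, and
the cycle itself can have superpolynomial length. Nevertheless,
Chalopin, Das, Gawrychowski, Kosowski, Labourel and Uzna\'nski~\cite{CDGKLU}
showed that the cycle has a simple structure and is reached in polynomial time.
In this work we give a more direct proof of their theorem.

\subsection{Related Work}

\paragraph{Load balancing.}
Discrete balancing schemes are often analyzed by comparison with a real-valued
process, as in the work of Rabani, Sinclair and Wanka~\cite{RSW} and of Cooper
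and Spencer~\cite{CS}. There the real-valued process is linear diffusion. We also
make such a comparison, but our real-valued process only permutes and shifts
coordinates.

\paragraph{Graph exploration.}
Yanovski, Wagner and Bruckstein~\cite{YWB} proved that a single token settles
into an Eulerian circuit of the $2m$ arcs within $\bigo(mD)$ steps. For any
number $k$ of tokens, Chalopin \etal~\cite{CDGKLU} characterized the limit cycles
by subcycle decompositions and bounded the stabilization time by
$\bigo(m^4D^2+mD\log k)$. They also gave $n$-node examples with two tokens that
need $\Omega(m^2\log n)$ steps. Kosowski and Uzna\'nski~\cite{KU} later studied
how evenly the tokens are spread once the limit cycle has been reached. We know of
no proof of the polynomial bound other than that of~\cite{CDGKLU}.

That proof attaches a quadratic potential to each length of time window. A lemma
with five equivalent conditions turns constancy of the potentials into a temporary
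decomposition. A decomposition that lasts $2m^2$ steps is shown to last forever,
and the Fine--Wilf theorem on periodic words~\cite{FW} shows that $3m$ window
lengths suffice. Finally, a load-balancing estimate is applied to each of them.

\paragraph{Reflection groups.}
Two standard ideas from this area appear below. The first is that reflecting a
point in a wall which separates it from a second point brings the two closer
(see~\cite{Hum}). The second is to study an affine isometry $g$ through its
displacement $\|gz-z\|$ and through averages of its orbits, as He and
Nie~\cite{HN} do for affine Weyl groups. We prove the little that we need.

\subsection{Our Results}

We prove that every initial state stabilizes within
$\bigo(m^3D^2+mD\log k)$ steps (Theorem~\ref{th:main}). This implies both upper
bounds of~\cite{CDGKLU}, namely $\bigo(m^4D^2+mD\log k)$ and $\bigo(m^5k^2)$.
Along the way we reprove their characterization of stable states
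(Theorem~\ref{th:subcycle}). No earlier result is used without proof.

The new step is Lemma~\ref{lem:ref}. By minimizing a displacement, it produces
one way of matching incoming to outgoing arcs, together with a real-valued
trajectory that follows this matching forever and respects the round-robin order
strictly. At every step, the true cumulative loads turn out to be the best integer
approximation of this trajectory that conservation of tokens allows. Their squared
distance from it therefore never grows, and it falls at a steady rate until the
tokens follow the matching for good. This replaces the family of potentials, the
equivalence lemma and the argument on periodic words.

Three ideas are taken from~\cite{CDGKLU}: applying a sum of squares to cumulative
loads, examining the closed trails two at a time (Lemma~\ref{lem:period}), and
bounding the loss of potential along an alternating path
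(Lemma~\ref{lem:decay}). We need the last of these for one potential only.

\section{Model and Preliminaries}

Let $G=(V,E)$ be a connected undirected graph with $m$ edges and diameter $D$,
carrying $k\ge1$ tokens. We assume $m\ge2$, since on a single edge the two nodes
just swap their tokens and all our claims are trivial. Each edge gives two opposite
\emph{arcs}, and $\vec E$ is the set of all $2m$ arcs. The sets of arcs entering
and leaving $v$ are $\inedg(v)$ and $\outedg(v)$. Each set $\outedg(v)$ has a fixed
cyclic order, in which $f^+$ denotes the successor of $f$.

A \emph{state} $\state_t$ gives, for each node $v$, a number of tokens and a
\emph{pointer} to an arc of $\outedg(v)$. Step $t$ leads from $\state_t$ to
$\state_{t+1}$. In this step every node sends out all its tokens, one at a time,
along the arc indicated by its pointer, and moves the pointer from $f$ to $f^+$
after each token. The state $\state_t$ is \emph{stable} if $\state_{t'}=\state_t$
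for some $t'>t$.

We work with vectors in $\mathbb R^{\vec E}$ and the Euclidean norm. The
\emph{out-sum} of a vector $z$ at $v$ is $\sum_{f\in\outedg(v)}z(f)$. The
\emph{load} $\load_t(e)$ is the number of tokens sent along $e$ in step $t$, and
the \emph{cumulative load} is $\cload_t=\load_0+\dots+\load_{t-1}$, with
$\cload_0=0$. If $v$ starts with $k_v$ tokens, then
\begin{equation}\label{eq:cons}
\sum_{f\in\outedg(v)}\cload_{t+1}(f)=k_v+\sum_{e\in\inedg(v)}\cload_t(e).
\end{equation}

List $\outedg(v)$ in cyclic order as $f_1,\dots,f_d$, where $f_1$ is the pointer
in $\state_0$. Call a vector $z$ \emph{ordered} if at every node
\[
z(f_1)\ge z(f_2)\ge\dots\ge z(f_d)\ge z(f_1)-1 .
\]
The \emph{slacks} of these inequalities are
\[
\sigma_{f_j}(z)=z(f_j)-z(f_{j+1})\quad(j<d),\qquad
\sigma_{f_d}(z)=z(f_d)-z(f_1)+1 .
\]
The slacks at a node add up to $1$, so all slacks of an ordered vector lie in
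$[0,1]$.

At each node, an ordered integer vector consists of $j$ entries $q+1$ followed by
$d-j$ entries $q$, for some $1\le j\le d$. Its out-sum $qd+j$ determines $q$ and
$j$. This is also the pattern produced by dealing $qd+j$ tokens in round-robin
order, after which the pointer is at $f_j^+$. Hence:

\begin{observation}\label{ob:ordered}
The vector $\cload_t$ is ordered, and no other ordered integer vector has the same
out-sums. The slacks of $\cload_t$ determine the pointers of $\state_t$.
\end{observation}

\section{Periodicity of the Rotor-Router System}

A \emph{transition map} is a permutation $M$ of $\vec E$ that maps $\inedg(v)$
onto $\outedg(v)$ for every $v$. Its cycles partition the arcs into closed trails.
We let $M$ act on vectors by $(Mz)(M(e))=z(e)$.

\begin{definition}[\cite{CDGKLU}]
For $\Delta\in\mathbb N\cup\{\infty\}$, the state $\state_T$ admits a
\emph{$\Delta$-step subcycle decomposition} if some transition map $M$ satisfies
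$\load_{t+1}=M\load_t$ for all $T\le t<T+\Delta$.
\end{definition}

For cumulative loads, the corresponding notion is an affine map.

\begin{definition}
A \emph{routing} is a map $gz=Mz+s$, where $M$ is a transition map and $s$ is an
integer vector with out-sum $k_v$ at each node $v$.
\end{definition}

Every routing is an isometry. By~\eqref{eq:cons}, the integer vectors
$g\cload_t$ and $\cload_{t+1}$ have the same out-sums. So
Observation~\ref{ob:ordered} gives
\begin{equation}\label{eq:regular}
\cload_{t+1}=g\cload_t\quad\Longleftrightarrow\quad g\cload_t\text{ is ordered.}
\end{equation}

Given a routing, let $\ell_f$ be the least common multiple of the lengths of the
cycles of $M$ through $f$ and through $f^+$. These cycles either coincide or have
total length at most $2m$, so $\ell_f\le m^2$.

\begin{lemma}\label{lem:period}
Let $g$ be a routing and $f$ an arc. If $a$ and $g^{2\ell_f}a$ are both ordered
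for some vector $a$, then $\sigma_f(g^{\ell_f}z)=\sigma_f(z)$ for every vector $z$.
\end{lemma}

\begin{proof}
The map $g^{\ell_f}$ adds fixed integers to the coordinates $f$ and $f^+$, so it
adds a fixed integer $c$ to $\sigma_f$. Both $\sigma_f(a)$ and $\sigma_f(a)+2c$
lie in $[0,1]$. Hence $c=0$.
\end{proof}

For an arc $f\ne f^+$, the \emph{reflection} $r_f$ moves the amount $\sigma_f(z)$
from coordinate $f$ of $z$ to coordinate $f^+$. In other words, it swaps these two
coordinates and then, if $f$ is last in its list, moves one unit from $f$ to $f^+$.
Thus $r_f$ preserves out-sums and integrality, and $r_fg$ is a routing whenever $g$
is. The coordinates $f$ and $f^+$ of $z-a$ differ by $\sigma_f(z)-\sigma_f(a)$, so
expanding the squares gives
\begin{equation}\label{eq:reflect}
\|r_fz-a\|^2=\|z-a\|^2+2\,\sigma_f(z)\,\sigma_f(a)\qquad\text{for all }z,a.
\end{equation}
We will only apply $r_f$ when some vector has negative slack at $f$, which forces
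$f\ne f^+$.

We can now choose the routing that the tokens will eventually follow.

\begin{lemma}\label{lem:ref}
There are a routing $g$ and real vectors $\rload_0,\rload_1,\dots$ with
$\rload_{t+1}=g\rload_t$, such that $\|\rload_1-\rload_0\|\le k+m$ and
\[
\sigma_f(\rload_t)\ge\frac{\ell_f}{8m^2}\qquad\text{for all arcs $f$ and all }t\ge0 .
\]
\end{lemma}

\begin{proof}
Let $\Theta$ be the set of ordered vectors whose $2m$ entries have the fractional
parts $0,\frac1{2m},\dots,\frac{2m-1}{2m}$, in some order. Since these are distinct,
every slack of such a vector is a positive multiple of $\frac1{2m}$.

Choose a routing $g$ and a vector $\theta\in\Theta$ that minimize
$\|g\theta-\theta\|$. One candidate pair is a routing with $s\ge0$, together with
the fractional parts themselves, placed in decreasing order at each node. Its
displacement is at most $\|s\|+\sqrt{2m}\le k+m$. All squared displacements are
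multiples of $\frac1{4m^2}$, so the minimum exists, and it is at most $k+m$.

If $\sigma_f(g\theta)<0$ for some $f$, then by~\eqref{eq:reflect} the routing
$r_fg$ moves $\theta$ less than $g$ does, a contradiction. So $g\theta$ is ordered.
As $g$ permutes the fractional parts, $g\theta\in\Theta$. As $g$ is an isometry,
the pair $(g,g\theta)$ is again a minimizer. By induction,
\[
g^t\theta\in\Theta\qquad\text{for all }t\ge0 .
\]

It remains to enlarge the slacks by averaging. Let $P$ be the order of the
permutation $M$ of $g$, and put $\rload_t=\frac1P\sum_{i=0}^{P-1}g^{t+i}\theta$.
Then $\rload_{t+1}=g\rload_t$, and
$\|\rload_1-\rload_0\|\le\|g\theta-\theta\|\le k+m$ by the triangle inequality.
Since $\ell_f$ divides $P$, Lemma~\ref{lem:period} shows that $\sigma_f(\rload_t)$
is the mean of the numbers
\[
\sigma_f(g^i\theta)\equiv\theta(M^{-i}(f))-\theta(M^{-i}(f^+))\pmod 1,
\qquad 0\le i<\ell_f .
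\]
The $\ell_f$ pairs of arcs on the right are distinct. For a given value of the
slack, the first arc of the pair determines the second, so each value occurs at
most $2m$ times. The values are positive multiples of $\frac1{2m}$, so the $j$-th
smallest of these numbers is at least $\frac{j}{4m^2}$. Their mean is therefore at
least $\frac{\ell_f}{8m^2}$.
\end{proof}

Fix $g$, its transition map $M$, and $(\rload_t)$ as in Lemma~\ref{lem:ref}. Call
step $t$ \emph{regular} if $\cload_{t+1}=g\cload_t$, and \emph{irregular} otherwise.
Our potential is
\[
\Phi_t=\|\wload_t\|^2,\qquad\text{where }\wload_t=\cload_t-\rload_t .
\]
Note that $g\cload_t-\rload_{t+1}=M\wload_t$, and so
$\Phi_t=\|g\cload_t-\rload_{t+1}\|^2$.

\begin{lemma}\label{lem:closest}
If an integer vector $z$ has the same out-sums as $g\cload_t$, then
$\Phi_{t+1}\le\|z-\rload_{t+1}\|^2$. In particular, $\Phi_{t+1}\le\Phi_t$.
\end{lemma}

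\begin{proof}
Among all such $z$, take one closest to $\rload_{t+1}$. All slacks of
$\rload_{t+1}$ are positive, so by~\eqref{eq:reflect} no slack of $z$ is negative.
Hence $z=\cload_{t+1}$ by Observation~\ref{ob:ordered}.
\end{proof}

Irregular steps may be far apart. The next lemma rests on the fact that a longer
wait is paid for by a proportionally larger drop.

\begin{lemma}\label{lem:rate}
If step $t'$ is irregular and $t\le t'$, then
$\Phi_t-\Phi_{t'+1}\ge\dfrac{t'+1-t}{4m^2}$.
\end{lemma}

\begin{proof}
By cutting the interval after each irregular step, we may assume that $t'$ is the
only irregular step among $t,\dots,t'$. Put $b=t'+1-t$. For $0\le i<b$, the vector
$g^i\cload_t=\cload_{t+i}$ is ordered. By~\eqref{eq:regular}, the integer vector
$g^b\cload_t=g\cload_{t'}$ is not, so it has slack at most $-1$ at some arc $f$.
By Lemma~\ref{lem:period} with $a=\rload_0$, the sequence $\sigma_f(g^i\cload_t)$
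has period $\ell_f$. It is negative for the first time at $i=b$, so $\ell_f>b$.
Now Lemma~\ref{lem:closest} with $z=r_fg\cload_{t'}$, together
with~\eqref{eq:reflect}, gives
\[
\Phi_{t'+1}\le\Phi_{t'}-2\sigma_f(\rload_{t'+1})
\le\Phi_t-\frac{\ell_f}{4m^2}\le\Phi_t-\frac{b}{4m^2}.\qedhere
\]
\end{proof}

This already yields the characterization of stable states from~\cite{CDGKLU}.

\begin{theorem}\label{th:subcycle}
For any state $\state_T$, the following are equivalent:
\begin{enumerate}[(i)]
\item it is stable;
\item it admits an $\infty$-step subcycle decomposition;
\item it admits a $2m^2$-step subcycle decomposition.
\end{enumerate}
\end{theorem}

\begin{proof}
Any state can serve as the initial one, so let $T=0$.

(i)$\Rightarrow$(ii). By Lemma~\ref{lem:rate}, every step $t\ge4m^2\Phi_0$ is
regular. For these $t$ we have $\load_{t+1}=g\cload_{t+1}-g\cload_t=M\load_t$.
Since $\state_0$ recurs at arbitrarily late times, $\load_{t+1}=M\load_t$ holds for
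all $t\ge0$.

(ii)$\Rightarrow$(iii). This is immediate.

(iii)$\Rightarrow$(i). Let $N$ be the transition map of the decomposition, and
consider the routing $hz=Nz+\load_0$. Summing the equations
$\load_{t+1}=N\load_t$ gives $\cload_{t+1}=h\cload_t$ for $t\le2m^2$, so
$h^t\cload_0$ is ordered for $t\le2m^2$. By Lemma~\ref{lem:period}, applied to $h$
with $a=\cload_0$, each slack of $h^t\cload_0$ is periodic in $t$. Its period is at
most $m^2$ and divides the order $P$ of $N$. Hence $h^t\cload_0$ is ordered for all
$t$, and~\eqref{eq:regular} gives $\cload_t=h^t\cload_0$ for all $t$. It follows
that $\load_P=N^P\load_0=\load_0$, and that $\cload_P$ has the same slacks as
$\cload_0$. So the token counts and the pointers agree at times $0$ and $P$.
\end{proof}

\section{Stabilization Time of the Rotor-Router System}

By Lemma~\ref{lem:rate}, it remains to show that after a short initial phase only
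$\bigo(mD^2)$ of the potential can still be lost. We use a folklore fact about
walks.

\begin{lemma}\label{lem:even}
If two nodes are joined by a walk of even length, then a shortest such walk has
length at most $2D$.
\end{lemma}

\begin{proof}
An even walk of length at least $2D+2$ can be cut into two parts, each longer than
$D$. Either part can be shortened by replacing it with a shortest path. If one of
these replacements preserves parity, make only that one, and otherwise make both.
The result is a shorter even walk.
\end{proof}

Put two arcs in the same \emph{class} if their tails are joined by an even walk.
If $G$ is not bipartite, there is one class. Otherwise there are two classes of $m$
arcs each, and $M$ exchanges them. Let $\Psi_t$ be the squared distance from
$\wload_t$ to the subspace of vectors that are constant on each class, so that
\[
\Phi_t-\Psi_t=\sum_{\text{classes }Q}\frac1{|Q|}\Big(\sum_{e\in Q}\wload_t(e)\Big)^2 .
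\]
The vectors $\wload_{t+1}$ and $M\wload_t$ have the same out-sums, so a step either
keeps the class sums or exchanges them. Hence $\Phi_t-\Psi_t$ does not depend on
$t$.

\begin{lemma}\label{lem:decay}
For all $t$, we have $\Psi_t\le5mD^2+2mD\,(\Psi_t-\Psi_{t+1})$.
\end{lemma}

\begin{proof}
Let $\delta=\wload_t(e)-\wload_t(e')$ be the largest difference within a class.
The entries in each class lie within $\delta/2$ of a constant, so
$\Psi_t\le m\delta^2/2$. Take a shortest even walk $u_0,v_1,u_1,\dots,v_p,u_p$ from
the tail of $e$ to the tail of $e'$. The nodes $v_i$ are distinct, and $p\le D$ by
Lemma~\ref{lem:even}. Let $e_i=(u_{i-1},v_i)$ and $e_i'=(u_i,v_i)$, and put
$\delta_i=\wload_t(e_i)-\wload_t(e_i')$.

For two arcs with a common tail, taken in list order, the differences of $\cload_t$
and of $\rload_t$ both lie in $[0,1]$. So the values of $\wload_t$ on these arcs
differ by at most $1$. The sequence $e,e_1,e_1',\dots,e_p,e_p',e'$ splits into
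$p+1\le2D$ consecutive pairs with a common tail. Therefore
$\delta\le2D+\sum_i\delta_i$, and the Cauchy--Schwarz inequality gives
$\delta^2\le8D^2+2D\sum_i\delta_i^2$.

Let $n_i$ be an integer nearest to $\delta_i/2$. Obtain $z$ from $g\cload_t$ by
moving $n_i$ units from $M(e_i)$ to $M(e_i')$, for each $i$. This preserves
out-sums. Since $g\cload_t-\rload_{t+1}=M\wload_t$, the $i$-th move lowers the
squared distance to $\rload_{t+1}$ by
$2n_i(\delta_i-n_i)\ge(\delta_i^2-1)/2$. By Lemma~\ref{lem:closest},
\[
\sum_i\delta_i^2\le D+2(\Phi_t-\Phi_{t+1})=D+2(\Psi_t-\Psi_{t+1}).
\]
Thus $\delta^2\le10D^2+4D(\Psi_t-\Psi_{t+1})$, and the claim follows.
\end{proof}

\begin{theorem}\label{th:main}
For every initial state, $\state_T$ is stable for
\[
T=24m^3D^2+\big\lceil4mD\ln(13km^3)\big\rceil=\bigo(m^3D^2+mD\log k).
\]
\end{theorem}

\begin{proof}
We first bound $\Psi_0$. Since $\sqrt{\Psi_t}$ is the distance from $\wload_t$ to a
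fixed subspace,
\[
0\le\sqrt{\Psi_0}-\sqrt{\Psi_1}\le\|\wload_1-\wload_0\|
\le\|\load_0\|+\|\rload_1-\rload_0\|\le2k+m\le2km .
\]
So $\Psi_0-\Psi_1\le4km\sqrt{\Psi_0}$. As $D\le m$, Lemma~\ref{lem:decay} gives
$\Psi_0\le5m^3+8km^3\sqrt{\Psi_0}$, and hence $\sqrt{\Psi_0}\le13km^3$.

Next, rewrite Lemma~\ref{lem:decay} as
\[
\Psi_{t+1}-5mD^2\le\Big(1-\frac1{2mD}\Big)\big(\Psi_t-5mD^2\big).
\]
For $t_0=\lceil4mD\ln(13km^3)\rceil$ this yields
$\Psi_{t_0}\le5mD^2+\Psi_0\exp(-t_0/(2mD))\le6mD^2$.

Finally, if a step $t'\ge t_0$ is irregular, then by Lemma~\ref{lem:rate}
\[
\frac{t'+1-t_0}{4m^2}\le\Phi_{t_0}-\Phi_{t'+1}=\Psi_{t_0}-\Psi_{t'+1}\le6mD^2,
\]
so $t'<T$. Every step $t\ge T$ is therefore regular, which gives
$\load_{t+1}=M\load_t$ for all $t\ge T$. By Theorem~\ref{th:subcycle}, $\state_T$
is stable.
\end{proof}

\section{Conclusion}

The closed trails into which the tokens lock can be chosen before the process
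starts, and the distance to one reference trajectory then controls the whole
transient. The averaging at the end of Lemma~\ref{lem:ref} serves only to gain a
factor of $m$. Without it one takes $\rload_t=g^t\theta$, whose slacks are at least
$\frac1{2m}\ge\frac{\ell_f}{2m^3}$, and obtains the original bound
$\bigo(m^4D^2+mD\log k)$.

A gap remains between our bound and the $\Omega(m^2\log n)$ examples
of~\cite{CDGKLU}. Lemma~\ref{lem:rate} counts only one violated inequality per
irregular step, so counting simultaneous violations is a natural way to try to
narrow it.

\end{document}
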